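\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\He}{\mathrm{He}_\mu}
\newcommand{\Var}{\mathrm{Var}_\mu}
\newcommand{\Fi}{\mathrm{I}_\mu}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lipc}{\mathrm{Lip}_c}
\newcommand{\Ex}{\mathbb{E}}

\numberwithin{equation}{section}

\begin{document}

\title[Wasserstein distance and entropy along heat flow]{The quadratic Wasserstein distance as the integral of entropy along heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat flow gives several upper bounds for the quadratic Wasserstein distance to the reference measure $\mu$ of a weighted manifold, none of which can be reversed for general data. We prove a two-sided formula. The quantity $W_2^2(\nu,\mu)$ is comparable, for every measure $\nu$, both to the time integral of the entropy of $P_t\nu$ and to that of its squared Hellinger distance to $\mu$, if and only if $\mu$ is doubling and satisfies a Poincar\'e inequality on packings of balls. No curvature is involved, and the condition holds whenever the parabolic Harnack inequality does. On all such spaces we deduce the decay of heat flow in Wasserstein distance at the rate of the spectral gap, the entropy-cost inequality and the HWI inequality, up to constants.

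We also prove the entropy formula with dimension-free constants under the logarithmic Sobolev inequality and a bound on the Hessian. For every Gaussian measure the constants are $2$ and $8$. As applications, we determine the order of the quadratic matching cost in both settings, and show that $W_2$ decreases along the central limit theorem up to a factor $2$.
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}
\label{Intro}

In this paper we use the heat flow to compute, up to constants, the quadratic Wasserstein distance from an arbitrary measure to the reference measure. We work on a connected complete Riemannian manifold $E$ with distance $d$ and measure $\mu(\dd x)=e^{-V(x)}\dd x$. The potential $V$ is smooth, but this is only a qualitative assumption. The measure $\mu$ may be infinite; if it is finite, we normalize it to be a probability. Let $P_t$ be the semigroup generated by $\mathrm{L}=\Delta-\nabla V\cdot\nabla$, let $p_t(x,y)$ be its kernel with respect to $\mu$, and put $\En(u)=\int|\nabla u|^2\dd\mu$. We write $\Lipc$ for the compactly supported Lipschitz functions, and $u_B$ for the $\mu$-average of $u$ on a ball $B$.

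Let $\mathcal{M}$ be the set of nonnegative Radon measures with the same total mass as $\mu$. For $\nu\in\mathcal{M}$ set
\[ W_2^2(\nu,\mu)=\inf_\pi\int_{E\times E}d^2(x,y)\,\pi(\dd x,\dd y)\in[0,\infty], \]
where $\pi$ has marginals $\mu$ and $\nu$. The function $P_t\nu=\int p_t(\cdot,y)\nu(\dd y)$ is identified with the measure $(P_t\nu)\mu$. For $f\geqslant0$, the entropy, the squared Hellinger distance and the Fisher information are
\[ \Ent(f)=\int(f\log f-f+1)\dd\mu,\quad \He(f)=\int(\sqrt f-1)^2\dd\mu,\quad \Fi(f)=4\En(\sqrt f). \]
One always has $\He(f)\leqslant\Ent(f)$. For a probability density, $\Ent(f)$ is the usual relative entropy and $\Var(\sqrt f)\leqslant\He(f)\leqslant2\Var(\sqrt f)$. We denote by $C_P$ the best constant in the Poincar\'e inequality $\Var(u)\leqslant C_P\En(u)$, with $C_P=\infty$ if $\mu$ is infinite.

Our starting point is the work of Liu \cite{Liu}, who asked which inequality governs the decay
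\begin{equation}
 W_2(P_t\nu,\mu)\leqslant Ce^{-\kappa t}W_2(\nu,\mu). \label{decay}
\end{equation}
For $C=1$, Bolley-Gentil-Guillin \cite{BGG} studied (\ref{decay}) through the dissipation of $W_2$. For general $C$, Liu showed that (\ref{decay}) is equivalent to the logarithmic Sobolev inequality (LSI for short) when the Bakry-\'Emery curvature is bounded below. See also Wang \cite{Wang}, and Monmarch\'e \cite{Mon} for a recent account. The constant $C$ obtained there depends on the curvature bound, so these results give no uniform information even on the class $|V|\leqslant1$ on a flat torus.

The obstacle is that $W_2(P_t\nu,\mu)$, unlike entropy or variance, has no reason to be monotone. One would like to replace it by an equivalent monotone quantity. For probability measures $\mu$ and $\nu=f\mu$, two upper bounds are known in full generality:
\begin{eqnarray}
 W_2^2(\nu,\mu)&\leqslant&2\sqrt{\Ent(f)}\int_0^\infty\sqrt{\Ent(P_tf)}\,\dd t, \label{eqLiu}\\
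 W_2^2(\nu,\mu)&\leqslant&8\int_0^\infty\Var(P_tf)\,\dd t. \label{eqPeyre}
\end{eqnarray}
The first is the key estimate of \cite{Liu}. It yields $W_2^2(\nu,\mu)\leqslant2C_P\Var(f)$, which improves on Jourdain \cite{Jourdain} and Ledoux \cite{Ledoux18}. The second is the comparison with the $H^{-1}$ norm due to Peyre \cite{Peyre} and Ledoux \cite{Ledoux17}. Neither can be reversed, since in dimension at least two both right-hand sides become infinite once $\nu$ has an atom. Two-sided comparisons with negative Sobolev or Besov norms are available for bounded densities in flat or nonnegatively curved spaces, see \cite{Loeper,Peyre,NWB}. In the other direction, the gradient flow structure of the heat equation \cite{AGS} gives
\begin{equation}
 2\int_0^\infty\Ent(P_t\nu)\,\dd t\leqslant W_2^2(\nu,\mu) \label{eqEVI}
\end{equation}
when the curvature is nonnegative.

We show that the integral in (\ref{eqEVI}) is the right quantity, and that its comparison with $W_2^2$ does not require curvature. Recall that $\mu$ is \emph{doubling} if
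\begin{equation}
 \mu(B(x,2r))\leqslant C_D\,\mu(B(x,r)),\qquad x\in E,\ r>0. \label{VD}
\end{equation}
We say that $\mu$ satisfies the \emph{Poincar\'e inequality on packings} if, for every $u\in\Lipc$ and every finite family of disjoint balls $B_i$ of radii $r_i$,
\begin{equation}
 \Big(\sum_i\int_{B_i}|u-u_{B_i}|\,\dd\mu\Big)^2\leqslant C_B\,\En(u)\sum_ir_i^2\mu(B_i). \label{PP}
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{Thm1}
The following two statements are equivalent.
\begin{enumerate}
\item There is a constant $A$ such that for every $\nu\in\mathcal{M}$
\begin{equation}
 \frac1A\int_0^\infty\Ent(P_t\nu)\,\dd t\ \leqslant\ W_2^2(\nu,\mu)\ \leqslant\ A\int_0^\infty\He(P_t\nu)\,\dd t. \label{main}
\end{equation}
\item The measure $\mu$ is doubling and satisfies the Poincar\'e inequality on packings.
\end{enumerate}
If (2) holds, then $A$ depends only on $C_D$ and $C_B$. If (1) holds, one can take $C_B=CA$ and $C_D=\exp(CA^2)$ with $C$ universal.
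\end{theorem}

Since $\He\leqslant\Ent$, the three quantities in (\ref{main}) are all comparable. Nothing is assumed on $\nu$, which may be singular.

\begin{remark}
By the Cauchy-Schwarz inequality, (\ref{PP}) follows from the usual Poincar\'e inequality on balls,
\[ \int_B|u-u_B|^2\dd\mu\leqslant C_Br^2\int_B|\nabla u|^2\dd\mu. \]
By the theorem of Grigor'yan and Saloff-Coste (see \cite{SC}), this inequality together with (\ref{VD}) is equivalent to the parabolic Harnack inequality. Thus (\ref{main}) holds, for instance, if $V$ is bounded and the metric is bi-Lipschitz to one of nonnegative Ricci curvature. In that case $A$ depends only on the dimension, the oscillation of $V$ and the bi-Lipschitz constant.
\end{remark}

The theorem extends three classical consequences of nonnegative curvature to all these spaces. They are the decay (\ref{decay}), the entropy-cost inequality of Bobkov-Gentil-Ledoux \cite{BGL}, and the HWI inequality of Otto-Villani \cite{OV}.

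\begin{theorem}\label{Thm2}
Assume (\ref{VD}) and (\ref{PP}). There is $C=C(C_D,C_B)$ such that, for all $t>0$ and all $\nu\in\mathcal{M}$ with $W_2(\nu,\mu)<\infty$:
\begin{enumerate}
\item $W_2(P_t\nu,\mu)\leqslant Ce^{-t/C_P}\,W_2(\nu,\mu)$.
\item $\Ent(P_t\nu)\leqslant Ct^{-1}W_2^2(\nu,\mu)$.
\item $\Ent(f)\leqslant CW_2(\nu,\mu)\sqrt{\Fi(f)}$, if $\nu=f\mu$ and $\sqrt f-1\in W^{1,2}(\mu)$.
\end{enumerate}
When $\mu$ is finite, the rate $1/C_P$ is optimal.
\end{theorem}

\begin{remark}
It matters that one of the two measures is $\mu$. A bound on $W_2(P_t\nu,P_t\nu')$ for all pairs amounts to a pointwise gradient estimate \cite{Kuwada}, which is not available for merely bounded $V$. We also stress that Theorem \ref{Thm1} characterizes the formula (\ref{main}), and not the decay (\ref{decay}) taken alone. A Gaussian measure satisfies (\ref{decay}) without being doubling, and we leave open the characterization of (\ref{decay}) for completely general $\mu$.
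\end{remark}

For Gaussian measures the Hellinger bound in (\ref{main}) must therefore fail. The entropy formula survives, with constants free of the dimension. We write the LSI as $\Ent(f)\leqslant\frac12C_{LS}\Fi(f)$ for probability densities $f$.

\begin{theorem}\label{Thm3}
Let $E$ be a Euclidean space, and let $\mu$ be a probability measure satisfying the LSI, with $-K\leqslant\mathrm{D}^2V\leqslant K$. Put $\theta=1+KC_{LS}$. Then for every probability measure $\nu$
\[ \frac1{2\theta}\int_0^\infty\Ent(P_t\nu)\,\dd t\ \leqslant\ W_2^2(\nu,\mu)\ \leqslant\ 104\,\theta\int_0^\infty\Ent(P_t\nu)\,\dd t. \]
If $\mu$ is Gaussian, with any nondegenerate covariance, then
\begin{equation}
 2\int_0^\infty\Ent(P_t\nu)\,\dd t\ \leqslant\ W_2^2(\nu,\mu)\ \leqslant\ 8\int_0^\infty\Ent(P_t\nu)\,\dd t. \label{gauss}
\end{equation}
\end{theorem}

\begin{remark}
The lower bounds here are standard, as in (\ref{eqEVI}). The upper bounds use the F\"ollmer drift, which Lehec \cite{Lehec} applied to transportation inequalities. For the standard Gaussian measure our estimate is a rewriting of the martingale coupling bound in \cite{EMZ,Mik}.
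\end{remark}

We give two applications. Let $\mu$ be a probability measure and $\mu_n$ the empirical measure of $n$ independent samples from it. The order of $\Ex W_2^2(\mu_n,\mu)$ was found by Ajtai-Koml\'os-Tusn\'ady \cite{AKT} for the square. Ambrosio-Stra-Trevisan \cite{AST} obtained exact asymptotics on compact surfaces, and the standard Gaussian measure in a fixed dimension is treated in \cite{Ledoux17,Tal,LZ}. We obtain two-sided bounds valid for all $n$.

\begin{proposition}\label{Prop1}
Let $\mu$ be a probability measure and $n\geqslant1$.
\begin{enumerate}
\item Under (\ref{VD}) and (\ref{PP}), with constants depending only on $C_D$ and $C_B$,
\[ \Ex W_2^2(\mu_n,\mu)\ \asymp\ \int_E\int_0^{\mathrm{diam}E}\frac{r\,\dd r}{1+n\mu(B(x,r))}\,\mu(\dd x). \]
\item In the setting of Theorem \ref{Thm3}, with constants depending only on $\theta$, and with universal constants if $\mu$ is Gaussian,
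\[ \Ex W_2^2(\mu_n,\mu)\ \asymp\ \int_0^\infty\!\!\iint|p_t-1|\log\Big(1+\frac{|p_t-1|}n\Big)\dd\mu\,\dd\mu\,\dd t. \]
\end{enumerate}
\end{proposition}

The second application concerns the central limit theorem. Relative entropy decreases along it \cite{ABBN}, whereas Schachermayer-Schmock-Teichmann \cite{SST} showed that $W_2$ need not. The failure turns out to be bounded.

\begin{proposition}\label{Prop2}
Let $X_1,X_2,\ldots$ be i.i.d.\ centered square-integrable random vectors, let $\nu_n$ be the law of $(X_1+\cdots+X_n)/\sqrt n$, and let $\mu$ be a centered nondegenerate Gaussian measure. Then $W_2(\nu_n,\mu)\leqslant2W_2(\nu_m,\mu)$ for all $n\geqslant m$.
\end{proposition}

The idea behind Theorem \ref{Thm1} is to run the heat flow for a different time on each piece of $\nu$. For the lower bound, this time is the squared distance that the piece travels under a coupling. For the upper bound, it is the square of the largest scale at which the piece is much denser than $\mu$. After this smoothing, the linear $H^{-1}$ theory loses only a constant. Smoothing for one fixed time before linearizing is the method of \cite{AST}. Smoothing the pieces of a Calder\'on-Zygmund decomposition by the semigroup is a device from the theory of singular integrals, see Duong-McIntosh \cite{DM} and Coulhon-Duong \cite{CD}.

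Section \ref{PPH} derives heat kernel bounds from (\ref{VD}) and (\ref{PP}), and Section \ref{SVS} develops the smoothing procedure. Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{PT1}, \ref{DHF} and \ref{DFE} respectively. Section \ref{APP} contains the applications.

\bigskip

\section{The Poincar\'e inequality on packings and the heat kernel}
\label{PPH}

In this section and the next we assume (\ref{VD}) and (\ref{PP}). The notation $a\lesssim b$ means $a\leqslant Cb$ with $C$ depending only on $C_D$ and $C_B$, and $c>0$ denotes constants of the same kind. Put $v(x,r)=\mu(B(x,r))$ and $N=3+\log_2C_D$, so that
\begin{equation}
 v(y,R)\lesssim(R/r)^Nv(x,r)\qquad\text{if }r\leqslant R\text{ and }d(x,y)\leqslant R. \label{vol}
\end{equation}
Doubling also implies that balls of radius $ar$ with $r$-separated centers have overlap bounded in terms of $a$ and $C_D$.

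We first put (\ref{PP}) in a form resembling the Hopf-Lax formula. For $u\in\Lipc$ and $\lambda>0$ define
\[ \omega(x,r)=\frac1{v(x,r)}\int_{B(x,r)}|u-u_{B(x,r)}|\,\dd\mu,\qquad J_\lambda u(x)=\sup_{r>0}\big\{\omega(x,r)-\lambda r^2\big\}\geqslant0. \]

\begin{lemma}\label{LemJ}
We have $\int J_\lambda u\,\dd\mu\lesssim\lambda^{-1}\En(u)$.
\end{lemma}

\begin{proof}
For $k\geqslant0$, let $\mathcal{B}_k$ be the family of balls $B(x,r)$ with $2^k\lambda r^2<\omega(x,r)\leqslant2^{k+1}\lambda r^2$. Their radii are bounded because $u$ is. The Vitali lemma provides disjoint balls $B_{k,i}\in\mathcal{B}_k$, of radii $r_{k,i}$, such that each $B(x,r)\in\mathcal{B}_k$ lies in some $5B_{k,i}$ with $r\leqslant2r_{k,i}$. Hence
\[ J_\lambda u\leqslant\sum_{k\geqslant0}2^{k+3}\lambda\sum_ir_{k,i}^2\mathbf{1}_{5B_{k,i}}. \]
Applying (\ref{PP}) to finite subfamilies gives
\[ \sum_ir_{k,i}^2\,\mu(B_{k,i})\leqslant C_B4^{-k}\lambda^{-2}\En(u). \]
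It remains to integrate, use doubling, and sum over $k$.
\end{proof}

Next comes a Sobolev inequality on balls. We follow the route of \cite{BCLS,SC}, with weak-type estimates throughout.

\begin{lemma}\label{LemS}
Let $q=N/(N-2)$. For every ball $B$ of radius $R$ and every $u\in\Lipc$ supported in $B$,
\begin{equation}
 \Big(\frac1{\mu(B)}\int|u|^{2q}\dd\mu\Big)^{1/q}\lesssim\frac1{\mu(B)}\int\big(R^2|\nabla u|^2+u^2\big)\dd\mu. \label{Sob}
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{LemJ} with $\lambda=\eta/(2s^2)$ gives $\mu\{\omega(\cdot,s)>\eta\}\lesssim s^2\eta^{-2}\En(u)$. Telescoping gives
\[ |u(x)-u_{B(x,r)}|\leqslant C_D\sum_{k\geqslant0}\omega(x,2^{-k}r). \]
Using the threshold $c2^{-k/2}\eta$ for the $k$-th term, we obtain
\begin{equation}
 \mu\big\{x:|u(x)-u_{B(x,r)}|>\eta\big\}\lesssim r^2\eta^{-2}\En(u). \label{pseudo}
\end{equation}

We may assume $u\geqslant0$ and $u\not\equiv0$. Put $D(u)=R^2\En(u)+\|u\|_2^2$. By (\ref{vol}), we have $u_{B(x,r)}\leqslant C_0(R/r)^Nu_B$ for $x\in B$ and $r\leqslant R$. If $\eta\geqslant2C_0u_B$, choose $r\leqslant R$ so that this bound equals $\eta/2$. Then (\ref{pseudo}) yields
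\begin{equation}
 \eta^2\mu\{u>\eta\}\lesssim(u_B/\eta)^{2/N}D(u). \label{wNash}
\end{equation}
For $\eta<2C_0u_B$, the same estimate follows from Chebyshev's inequality.

For $k\in\mathbb{Z}$ let $u_k=\min\{(u-2^k)_+,2^k\}$ and $a_k=2^{2qk}\mu\{u>2^k\}/\mu(B)$. Apply (\ref{wNash}) to $u_k$ with $\eta=2^{k-1}$. Since $q(1-2/N)=1$, this gives
\[ a_{k+1}\lesssim a_k^{2/N}D(u_k)/\mu(B). \]
As $\sum_kD(u_k)\leqslant D(u)$, summation gives $(\sum_ka_k)^{1/q}\lesssim D(u)/\mu(B)$, which is (\ref{Sob}).
\end{proof}

We now quote two standard facts. First, doubling and the family of inequalities (\ref{Sob}) imply the Gaussian upper bound
\begin{equation}
 p_t(x,y)\lesssim\frac1{v(x,\sqrt t)}\exp\Big(-\frac{c\,d^2(x,y)}t\Big),\qquad t>0, \label{GUB}
\end{equation}
see \cite[Section 5.2]{SC} or \cite{Sturm}. (For $t>(\mathrm{diam}E)^2$, use that $\sup p_t$ is nonincreasing in $t$.) Second, polynomial volume growth implies $P_t1=1$, see \cite[Chapter 11]{Gri}.

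Summing (\ref{GUB}) over dyadic annuli gives
\begin{equation}
 \int d^2(x,y)p_t(x,y)\,\mu(\dd y)\lesssim t. \label{mom}
\end{equation}
By Markov's inequality, there is thus $K_0=K_0(C_D,C_B)\geqslant1$ such that
\begin{equation}
 \int_{B(x,K_0r)}p_t(x,y)\,\mu(\dd y)\geqslant\frac12\qquad\text{for }t\leqslant r^2. \label{stay}
\end{equation}

The next estimate takes the place of a gradient bound.

\begin{lemma}\label{LemO}
If $u\in\Lipc$, $\lambda>0$ and $d(x,y)\leqslant r$, then
\[ |P_{r^2}u(y)-P_{r^2}u(x)|\lesssim J_\lambda u(x)+\lambda r^2. \]
\end{lemma}

\begin{proof}
The average of $|u-u_{B(x,r)}|$ over $B(x,2^kr)$ is at most $(1+C_D^k)\,\omega(x,2^kr)$. Splitting $E$ into dyadic annuli around $x$ and using (\ref{GUB}), we get
\begin{eqnarray*}
 |P_{r^2}u(y)-u_{B(x,r)}|&\lesssim&\sum_{k\geqslant0}e^{-c4^k}C_D^{2k}\,\omega(x,2^kr)\\
 &\leqslant&\sum_{k\geqslant0}e^{-c4^k}C_D^{2k}\big(J_\lambda u(x)+\lambda4^kr^2\big).
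\end{eqnarray*}
The same bound holds with $x$ in place of $y$, and the lemma follows.
\end{proof}

\bigskip

\section{Smoothing of measures at variable scales}
\label{SVS}

Introduce the even convex functions
\[ \Phi(z)=|z|\log(1+|z|),\qquad\Psi(z)=\frac{z^2}{1+|z|}. \]
They satisfy $\Psi(z)\leqslant\Phi(z)\leqslant z^2$. Each $F\in\{\Phi,\Psi\}$ satisfies $F(az)\leqslant a^2F(z)$ for $a\geqslant1$, and hence $F(z+z')\leqslant2F(z)+2F(z')$. With universal constants,
\begin{equation}
 \Ent(f)\asymp\int\Phi(f-1)\,\dd\mu,\qquad\He(f)\asymp\int\Psi(f-1)\,\dd\mu. \label{Orl}
\end{equation}

A decomposition $\nu=\sum_j\nu_j$ into nonnegative measures, indexed by $j\in\mathbb{Z}\cup\{-\infty\}$, is called \emph{$\Lambda$-admissible} if
\begin{equation}
 \sum_{-\infty\leqslant i\leqslant j}\nu_i\big(B(x,2^j)\big)\leqslant\Lambda\,v(x,2^j),\qquad x\in E,\ j\in\mathbb{Z}. \label{adm}
\end{equation}
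Its \emph{cost} and its \emph{smoothing} are
\[ S=\sum_{j\in\mathbb{Z}}4^j\nu_j(E),\qquad\tilde\nu=\nu_{-\infty}+\sum_{j\in\mathbb{Z}}P_{4^j}\nu_j. \]

\begin{lemma}\label{LemM}
Consider a $\Lambda$-admissible decomposition of finite cost $S$. Then $W_2^2(\nu,\tilde\nu)\lesssim S$, and one can write
\[ P_t\nu=g_t+b_t,\qquad P_t\tilde\nu=g_t+e_t, \]
where $0\leqslant g_t\lesssim1$, $b_t\geqslant0$ and
\[ \int_0^\infty\!\!\int\big(b_t+\Phi(b_t)+e_t^2\big)\dd\mu\,\dd t\lesssim S. \]
Here the constants also depend on $\Lambda$.
\end{lemma}

\begin{proof}
The bound on $W_2(\nu,\tilde\nu)$ follows from (\ref{mom}). Put $m_j=\nu_j(E)$. With sums over $j\in\mathbb{Z}$, define
\[ g_t=P_t\nu_{-\infty}+\sum_{4^j\leqslant t}P_t\nu_j,\qquad b_t=\sum_{4^j>t}P_t\nu_j, \]
\[ e_t=\sum_{4^j\leqslant t}(P_{t+4^j}-P_t)\nu_j+P_t\sum_{4^j>t}P_{4^j}\nu_j=:e_t'+e_t''. \]

\textbf{Step 1}. A pointwise bound.

Suppose that a measure $\sigma$ satisfies $\sigma(B(x,r))\leqslant\Lambda v(x,r)$ for one radius $r$ and all $x$. Covering larger balls by balls of radius $r$ with $r$-separated centers gives $\sigma(B(x,s))\lesssim v(x,s\vee r)$ for all $s>0$. Summing (\ref{GUB}) over dyadic annuli, we find
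\begin{equation}
 \int\sup_{t\leqslant s\leqslant2t}p_s(x,y)\,\sigma(\dd y)\lesssim\big(1+r/\sqrt t\big)^N. \label{reg}
\end{equation}
This applies to $\sigma=\sum_{i\leqslant j}\nu_i$ with $r=2^j$. In particular $g_t\lesssim1$.

\textbf{Step 2}. The term $b_t$.

We have $\int b_t\,\dd\mu=\sum_{4^j>t}m_j$, whose integral in $t$ equals $S$. The weights $w_j=2^{-j-1}\sqrt t$, for $4^j>t$, have sum at most $1$. By convexity and (\ref{reg}),
\[ \Phi(b_t)\leqslant\sum_{4^j>t}P_t\nu_j\,\log\Big(1+\frac{P_t\nu_j}{w_j}\Big)\lesssim\sum_{4^j>t}P_t\nu_j\,\Big(1+\log\frac{4^j}t\Big). \]
The integral of the last sum with respect to $\dd\mu\,\dd t$ is $2S$.

\textbf{Step 3}. The term $e_t$.

If $4^j\leqslant t$, then $P_{t/2}\nu_j\lesssim1$ by (\ref{reg}), so $\|P_{t/2}\nu_j\|_2^2\lesssim m_j$. By the spectral theorem, $(P_s-\mathrm{Id})P_{t/2}$ has norm at most $s/t$ on $L^2(\mu)$. The triangle and Cauchy-Schwarz inequalities give
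\[ \|e_t'\|_2^2\lesssim\Big(\sum_{4^j\leqslant t}\frac{4^j}t\sqrt{m_j}\Big)^2\lesssim\sum_{4^j\leqslant t}\Big(\frac{4^j}t\Big)^{3/2}m_j. \]
The last sum has integral $2S$ in $t$. For $e_t''$ we drop the contraction $P_t$ and expand the square:
\[ \|e_t''\|_2^2\leqslant2\sum_{4^j>t}\int\sum_{i\leqslant j}P_{4^i+4^j}\nu_i\,\dd\nu_j\lesssim\sum_{4^j>t}m_j. \]
Here we used (\ref{reg}) at time $4^j$, which is allowed since $4^j\leqslant4^i+4^j\leqslant2\cdot4^j$. Integration in $t$ finishes the proof.
\end{proof}

We shall combine this lemma with two facts from the linear theory. For $g\in L^2(\mu)$, let $\|g\|_{-1}$ be the least $M\in[0,\infty]$ such that $|\int gu\,\dd\mu|\leqslant M\sqrt{\En(u)}$ for all $u\in\Lipc$. Since $\Lipc$ is dense in the domain of $\En$, the spectral theorem gives
\begin{equation}
 \|g\|_{-1}^2=2\int_0^\infty\|P_tg\|_2^2\,\dd t. \label{spec}
\end{equation}
The second fact is the estimate of \cite{Peyre,Ledoux17}. We include a proof because our measures may be infinite.

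\begin{lemma}\label{LemH}
If a nonnegative Radon measure $\nu$ satisfies $|\nu(u)-\mu(u)|\leqslant M\sqrt{\En(u)}$ for all $u\in\Lipc$, then $W_2(\nu,\mu)\leqslant2M$.
\end{lemma}

\begin{proof}
For $\varphi\in\Lipc$ put $Q_s\varphi(y)=\inf_x\{\varphi(x)+d^2(x,y)/2s\}$. On $[0,1]\times E$ this function is Lipschitz, compactly supported and nonincreasing in $s$. It solves $\partial_sQ_s\varphi=-\frac12|\nabla Q_s\varphi|^2$ almost everywhere. With $\rho_s=(1-s)^2\mu+(1-(1-s)^2)\nu$, we have for almost every $s$
\[ \frac{\dd}{\dd s}\rho_s(Q_s\varphi)\leqslant-\frac{(1-s)^2}2\En(Q_s\varphi)+2(1-s)M\sqrt{\En(Q_s\varphi)}\leqslant2M^2. \]
Thus $\nu(Q_1\varphi)-\mu(\varphi)\leqslant2M^2$.

It remains to produce a coupling. Consider the space of continuous functions $h$ on $E\times E$ such that $|h|$ has a majorant $\varphi(x)+\psi(y)+\frac\lambda2d^2(x,y)$ with $\varphi,\psi\in\Lipc$ and $\lambda>0$. Let $\mathfrak{p}(h)$ be the infimum of $\mu(\varphi)+\nu(\psi)+2\lambda M^2$ over the majorants of $h$ of this form. The inequality just proved shows that $\mathfrak{p}(0)=0$, so $\mathfrak{p}$ is finite and sublinear. By the Hahn-Banach theorem there is a linear form $\ell\leqslant\mathfrak{p}$. It is positive and satisfies
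\[ \ell\big(\varphi(x)+\psi(y)\big)=\mu(\varphi)+\nu(\psi),\qquad\ell(d^2)\leqslant4M^2. \]
Its restriction to $C_c(E\times E)$ is a measure $\pi$ with $\pi(d^2)\leqslant4M^2$. Take cutoff functions $\chi_k\uparrow1$ equal to $1$ on balls of radius $k$ about a fixed point. For large $k$ we have $|\varphi(x)(1-\chi_k(y))|\leqslant\varepsilon_kd^2(x,y)$ with $\varepsilon_k\to0$. Hence the first marginal of $\pi$ is $\mu$. In the same way the second is $\nu$.
\end{proof}

\bigskip

\section{The proof of Theorem \ref{Thm1}}
\label{PT1}

\begin{proof}
In the first two parts we assume (\ref{VD}) and (\ref{PP}). The third part proves the converse.

\textbf{Part 1}. The lower bound on $W_2$.

Let $\pi(\dd x,\dd y)$ be a coupling of $\mu$ and $\nu$ with $w^2=\pi(d^2)<\infty$. Let $\pi_j$ be its restriction to $\{2^{j-1}<d\leqslant2^j\}$, and $\pi_{-\infty}$ its restriction to the diagonal. Denote the marginals of $\pi_j$ by $\mu_j$ and $\nu_j$. Then
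\[ \sum_{i\leqslant j}\mu_i\leqslant\mu,\qquad\sum_{i\leqslant j}\nu_i\big(B(x,2^j)\big)\leqslant\mu\big(B(x,2^{j+1})\big). \]
So both $\mu=\sum\mu_j$ and $\nu=\sum\nu_j$ are $C_D$-admissible, with cost at most $4w^2$. Apply Lemma \ref{LemM} to both, marking the terms that belong to $\mu$ with a bar. Since $P_t\mu=1$,
\begin{equation}
 P_t\nu-1=(P_t\tilde\nu-P_t\tilde\mu)+b_t-e_t-\bar b_t+\bar e_t. \label{split}
\end{equation}

To estimate the first term, set $h_n=\sum_{|j|\leqslant n}P_{4^j}(\nu_j-\mu_j)$, which belongs to $L^1\cap L^\infty$ by (\ref{reg}). For $u\in\Lipc$ and $\lambda>0$, Lemmas \ref{LemO} and \ref{LemJ} give
\begin{eqnarray*}
 \Big|\int h_nu\,\dd\mu\Big|&\leqslant&\sum_{|j|\leqslant n}\int|P_{4^j}u(y)-P_{4^j}u(x)|\,\pi_j(\dd x,\dd y)\\
 &\lesssim&\int J_\lambda u\,\dd\mu+\lambda w^2\ \lesssim\ \lambda^{-1}\En(u)+\lambda w^2.
\end{eqnarray*}
Optimizing in $\lambda$ yields $\|h_n\|_{-1}\lesssim w$. As $\nu_{-\infty}=\mu_{-\infty}$, the functions $P_th_n$ converge pointwise to $P_t\tilde\nu-P_t\tilde\mu$. By (\ref{spec}) and Fatou's lemma,
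\[ \int_0^\infty\|P_t\tilde\nu-P_t\tilde\mu\|_2^2\,\dd t\lesssim w^2. \]
Now apply $\Phi$ to (\ref{split}), and use $\Phi(z)\leqslant z^2$ for all terms except $b_t$ and $\bar b_t$. With (\ref{Orl}) and Lemma \ref{LemM}, we obtain $\int_0^\infty\Ent(P_t\nu)\,\dd t\lesssim w^2$.

\textbf{Part 2}. The upper bound on $W_2$.

Assume $G=\int_0^\infty\He(P_t\nu)\,\dd t<\infty$. By doubling, fix $\Lambda$ such that $\Lambda v(y,r)\geqslant8v(y,(K_0+1)r)$ for all $y$ and $r$. Define
\[ A_j=\big\{y:\ \nu(B(y,2^j))>\Lambda v(y,2^j)\big\},\qquad j\in\mathbb{Z}. \]
Fix $j$ and put $r=2^j$. Choose a maximal $r$-separated subset $\{y_i\}$ of $A_j$, and let $U_i=B(y_i,(K_0+1)r)$. For $t\leqslant r^2$, (\ref{stay}) gives
\[ \int_{U_i}P_t\nu\,\dd\mu\geqslant\frac12\nu(B(y_i,r))\geqslant4\mu(U_i). \]
The triangle inequality in $L^2(U_i,\mu)$ then yields
\[ \int_{U_i}\big(\sqrt{P_t\nu}-1\big)^2\dd\mu\geqslant\frac14\int_{U_i}P_t\nu\,\dd\mu\geqslant\frac18\nu(B(y_i,r)). \]
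The balls $B(y_i,r)$ cover $A_j$, and the $U_i$ have bounded overlap. Therefore $\nu(A_j)\lesssim\He(P_t\nu)$ for $t\leqslant4^j$. Integrating over $4^{j-1}<t\leqslant4^j$ and summing, we get
\begin{equation}
 \sum_{j\in\mathbb{Z}}4^j\nu(A_j)\lesssim G. \label{stop}
\end{equation}

Let $j(y)=\sup\{j:y\in A_j\}$, with $\sup\emptyset=-\infty$. By (\ref{stop}) and the Borel-Cantelli lemma, $j(y)<\infty$ for $\nu$-almost every $y$. Let $\nu_j$ be the restriction of $\nu$ to $\{j(\cdot)=j\}$. This decomposition has cost $\lesssim G$. It is also $C_D^2\Lambda$-admissible. Indeed, if $B(x,2^j)$ contains a point $y$ with $j(y)\leqslant j$, then $y\notin A_{j+1}$, and so
\[ \nu(B(x,2^j))\leqslant\nu(B(y,2^{j+1}))\leqslant\Lambda v(y,2^{j+1})\leqslant C_D^2\Lambda v(x,2^j). \]
Apply Lemma \ref{LemM}. Because $g_t$ is bounded and $P_t\nu=g_t+b_t$,
\[ (g_t-1)^2\lesssim(\sqrt{g_t}-1)^2\leqslant2\big(\sqrt{P_t\nu}-1\big)^2+2b_t. \]
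It follows that
\[ W_2^2(\nu,\tilde\nu)\lesssim G,\qquad M^2:=2\int_0^\infty\|P_t\tilde\nu-1\|_2^2\,\dd t\lesssim G. \]

By (\ref{spec}) applied to $P_s\tilde\nu-1$, we have $|\tilde\nu(P_su)-\mu(u)|\leqslant M\sqrt{\En(u)}$ for $u\in\Lipc$ and $s>0$. We claim that one may let $s\to0$. The $\nu$-measure of balls about a point $x_0$ grows at most polynomially, by (\ref{adm}) with $j=0$ and the finiteness of $\sum_{j>0}\nu_j(E)$. The same is true of $\tilde\nu$, since $W_2(\nu,\tilde\nu)<\infty$. By (\ref{GUB}), $|P_su|\leqslant C_ue^{-cd^2(x_0,\cdot)}$ for $s\leqslant1$, so dominated convergence applies.

Lemma \ref{LemH} now gives $W_2(\tilde\nu,\mu)\leqslant2M$. The triangle inequality yields $W_2^2(\nu,\mu)\lesssim G$.

\textbf{Part 3}. Necessity.

Assume (\ref{main}). In this part $C$ denotes universal constants. Taking $\nu=\mu$ shows that $P_t1=1$. Also $A\geqslant1$, because $\He\leqslant\Ent$.

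Given $u\in\Lipc$ and disjoint balls $B_i$, put
\[ s_i=\mathrm{sign}(u-u_{B_i}),\qquad g=\frac12\sum_i\big(s_i-(s_i)_{B_i}\big)\mathbf{1}_{B_i},\qquad\nu=(1+g)\mu. \]
Then $|g|\leqslant1$ and $\nu(B_i)=\mu(B_i)$, so $W_2^2(\nu,\mu)\leqslant4\sum_ir_i^2\mu(B_i)$. Since $|P_tg|\leqslant1$, we have $\|P_tg\|_2^2\leqslant C\Ent(P_t\nu)$. By (\ref{spec}) and the left inequality in (\ref{main}),
\[ \Big(\sum_i\int_{B_i}|u-u_{B_i}|\,\dd\mu\Big)^2=4\Big(\int gu\,\dd\mu\Big)^2\leqslant CA\,\En(u)\sum_ir_i^2\mu(B_i). \]
This is (\ref{PP}).

To prove doubling, fix $x$ and $r$, and put $B=B(x,2r)$ and $m=\mu(B)$. Collapse $B$ to its center by setting $\nu=\mu|_{E\setminus B}+m\delta_x$, so that $W_2^2(\nu,\mu)\leqslant4mr^2$. For $\varepsilon\in(0,1)$ let $\nu^\varepsilon=(1-\varepsilon)\mu+\varepsilon\nu$. Considering separately $|z|\leqslant1/\varepsilon$ and $|z|>1/\varepsilon$, one checks that
\[ \Psi(\varepsilon z)\leqslant\frac{\varepsilon\,\Phi(z)}{\log(1+1/\varepsilon)}. \]
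As $P_t\nu^\varepsilon-1=\varepsilon(P_t\nu-1)$, the two inequalities in (\ref{main}) combine to give
\[ W_2^2(\nu^\varepsilon,\mu)\leqslant\frac{CA^2\,\varepsilon mr^2}{\log(1+1/\varepsilon)}. \]
Suppose that $\mu(B(x,r))\leqslant\varepsilon m/2$. Then every coupling moves at least half of the atom of $\nu^\varepsilon$ out of $B(x,r)$, so $W_2^2(\nu^\varepsilon,\mu)\geqslant\varepsilon mr^2/2$. This is impossible for $\varepsilon=\exp(-2CA^2)$. Hence (\ref{VD}) holds with $C_D=2\exp(2CA^2)$.
\end{proof}

\bigskip

\section{Decay of heat flow in Wasserstein space and the HWI inequality}
\label{DHF}

We now prove Theorem \ref{Thm2}. The point is that the integrals in (\ref{main}) can only decrease when $\nu$ is replaced by $P_t\nu$.

\begin{proof}
\textbf{Part 1}. By Jensen's inequality, $\Ent(P_t\nu)$ is nonincreasing in $t$. So (\ref{main}) gives $t\,\Ent(P_t\nu)\leqslant AW_2^2(\nu,\mu)$, which is (2). It also gives
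\begin{equation}
 W_2^2(P_t\nu,\mu)\leqslant A\int_t^\infty\Ent(P_s\nu)\,\dd s\leqslant A^2W_2^2(\nu,\mu), \label{quasi}
\end{equation}
which is (1) when $\mu$ is infinite.

If $\mu$ is finite, doubling forces $R=\mathrm{diam}E<\infty$. We claim that
\begin{equation}
 C_P\asymp R^2. \label{gap}
\end{equation}
Every ball of radius $R/4$ has measure $\gtrsim1$. Testing the Poincar\'e inequality on the distance to an endpoint of a diameter therefore gives $C_P\gtrsim R^2$. Conversely, $p_{R^2}\lesssim1$ by (\ref{GUB}). So for Lipschitz $u$ with $\mu(u)=0$,
\[ \|u\|_2\leqslant\|u-P_{R^2}u\|_2+\|P_{R^2}u\|_2\lesssim R\sqrt{\En(u)}+\|u\|_1\lesssim R\sqrt{\En(u)}, \]
where the last step is (\ref{PP}) for a single ball. This proves (\ref{gap}).

For $t\leqslant R^2$, (1) follows from (\ref{quasi}) and (\ref{gap}). Let $t>R^2$. Since $P_{R^2}\nu\lesssim1$, statement (2) gives
\[ \Var(P_{R^2}\nu)\lesssim\Ent(P_{R^2}\nu)\lesssim R^{-2}W_2^2(\nu,\mu). \]
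By the inequality $W_2^2(f\mu,\mu)\leqslant2C_P\Var(f)$ of \cite{Liu} and by (\ref{gap}),
\[ W_2^2(P_t\nu,\mu)\leqslant2C_Pe^{-2(t-R^2)/C_P}\Var(P_{R^2}\nu)\lesssim e^{-2t/C_P}W_2^2(\nu,\mu). \]
Finally, let $\varphi$ be an eigenfunction of $-\mathrm{L}$ with eigenvalue $1/C_P$. Then $e^{-t/C_P}|\nu(\varphi)|\leqslant\|\nabla\varphi\|_\infty W_2(P_t\nu,\mu)$, so the rate cannot be improved.

\textbf{Part 2}. To obtain (3), it suffices to show that for every $r>0$
\begin{equation}
 \Ent(f)\lesssim r^2\,\Fi(f)+\Ent(P_{r^2}f), \label{locLSI}
\end{equation}
and then to use (2) and optimize in $r$. By Minkowski's inequality,
\[ \int\big(\sqrt f-\sqrt{P_tf}\big)^2\dd\mu\leqslant\iint\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2p_t(x,y)\,\mu(\dd x)\mu(\dd y)\leqslant2t\,\En(\sqrt f). \]
Hence $\He(f)$ is controlled by the right-hand side of (\ref{locLSI}). With $w=(\sqrt f-1)_+$ we have
\[ \Ent(f)\lesssim\He(f)+\int w^2\log_+w^2\,\dd\mu, \]
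so only the last integral remains to be estimated.

Let $B=B(x,r)$. Let $\alpha$ and $\beta$ be the averages over $2B$ of $r^2|\nabla w|^2+w^2$ and of $w^2$, and assume $\beta>0$. Apply (\ref{Sob}) on $2B$ to $w$ times a cutoff function equal to $1$ on $B$. Together with $s\log_+(s/\alpha)\lesssim s^q\alpha^{1-q}$, this gives
\[ \int_Bw^2\log_+w^2\,\dd\mu\lesssim\mu(2B)(\alpha+\beta\log_+\alpha)\leqslant\mu(2B)(2\alpha+\beta\log_+\beta). \]
By (\ref{stay}) and $w^2\leqslant f$, the average of $P_{r^2}f$ over $U=B(x,(K_0+2)r)$ is at least $c_0\beta$, where $c_0=c_0(C_D,C_B)>0$. If $c_0\beta\leqslant2$, then $\beta\log_+\beta\lesssim\alpha$. Otherwise, Jensen's inequality gives $\mu(2B)\beta\log_+\beta\lesssim\int_U\Phi(P_{r^2}f-1)\,\dd\mu$. In both cases
\[ \int_Bw^2\log_+w^2\,\dd\mu\lesssim\int_U\big(r^2|\nabla w|^2+w^2+\Phi(P_{r^2}f-1)\big)\dd\mu. \]
Summing over a maximal $r$-separated set of centers proves (\ref{locLSI}).
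\end{proof}

\bigskip

\section{The logarithmic Sobolev inequality and dimension-free estimates}
\label{DFE}

This section proves Theorem \ref{Thm3}. Write $H(t)=\Ent(P_t\nu)$ and $I(t)=\Fi(P_t\nu)=-H'(t)$. The LSI gives $H(t+s)\leqslant e^{-2s/C_{LS}}H(t)$. By \cite{OV} it also gives $W_2^2(P_t\nu,\mu)\leqslant2C_{LS}H(t)$.

\begin{proof}
\textbf{Step 1}. The lower bounds.

Assume $W_2(\nu,\mu)<\infty$. If $\mathrm{D}^2V\geqslant\rho$, the evolution variational inequality \cite[Section 11.2]{AGS} states that for almost every $t$
\[ \frac12\frac{\dd}{\dd t}W_2^2(P_t\nu,\mu)+\frac\rho2W_2^2(P_t\nu,\mu)\leqslant-H(t). \]
Hence $2\int_0^\infty e^{\rho t}H(t)\,\dd t\leqslant W_2^2(\nu,\mu)$. In the Gaussian case we take $\rho=0$. In general we take $\rho=-K$ and $T=1/K$. Since $\int_T^\infty H\,\dd t\leqslant\frac12C_{LS}H(T)$ and $H$ is nonincreasing,
\[ \int_0^\infty H\,\dd t\leqslant\Big(1+\frac{C_{LS}}{2T}\Big)\int_0^TH\,\dd t\leqslant\frac{e\theta}2W_2^2(\nu,\mu). \]

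\textbf{Step 2}. Reduction to smooth densities.

For the upper bounds, assume $\int_0^\infty H\,\dd t<\infty$. By lower semicontinuity of $W_2$, it suffices to treat $P_\varepsilon\nu$ for $\varepsilon>0$. So let $\nu=f\mu$ with $\Ent(f)<\infty$. Approximate $f$ in the Orlicz space $L\log L$ by smooth positive probability densities $f_k$, each constant outside a compact set. The operator $P_t$ is a contraction of this space, so $\Ent(P_tf_k)\to H(t)$. The convergence is dominated by $e^{-2t/C_{LS}}\sup_k\Ent(f_k)$. We may thus assume that $f$ is itself such a density.

\textbf{Step 3}. The coupling.

Fix $T>0$. Let $(Y_s)_{0\leqslant s\leqslant T}$ have the law of the stationary $\mathrm{L}$-diffusion weighted by $f(Y_T)$. Then $Y_s$ has law $P_{T-s}\nu$. By Girsanov's theorem,
\[ \dd Y_s=\big(-\nabla V(Y_s)+2U_s\big)\dd s+\sqrt2\,\dd\beta_s,\qquad U_s=\nabla\log P_{T-s}f(Y_s), \]
for a Brownian motion $\beta$. The process $U$ is bounded, and $\Ex|U_s|^2=I(T-s)$. Let $Z$ solve $\dd Z_s=-\nabla V(Z_s)\dd s+\sqrt2\,\dd\beta_s$, where $(Y_0,Z_0)$ is an optimal coupling of $P_T\nu$ and $\mu$ independent of $\beta$. Then $(Y_T,Z_T)$ couples $\nu$ and $\mu$. Gronwall's lemma gives
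\begin{equation}
 W_2(\nu,\mu)\leqslant e^{KT}\Big(W_2(P_T\nu,\mu)+2\sup_{\tau\leqslant T}\Big\|\int_0^\tau U_s\,\dd s\Big\|_{L^2}\Big). \label{Gron}
\end{equation}

The gain over (\ref{eqLiu}) comes from cancellation in the last integral. The function $l=\log P_{T-s}f$ solves $\partial_sl+\mathrm{L}l+|\nabla l|^2=0$. Differentiating in space and applying It\^o's formula, we see that
\[ U_s-\int_0^s\mathrm{D}^2V(Y_a)U_a\,\dd a \]
is a local martingale. It is bounded, hence a martingale. So for $s<s'$
\[ \Ex\langle U_s,U_{s'}\rangle\leqslant I(T-s)+K\sqrt{I(T-s)}\int_s^{s'}\sqrt{I(T-a)}\,\dd a. \]
Put $\Gamma=\int_0^TtI(t)\,\dd t$. Integration by parts gives $\Gamma\leqslant\int_0^TH\,\dd t$, and the Cauchy-Schwarz inequality gives $\int_0^ta\sqrt{I(a)}\,\dd a\leqslant t\sqrt{\Gamma/2}$ for $t\leqslant T$. Consequently
\[ \Ex\Big|\int_0^\tau U_s\,\dd s\Big|^2\leqslant2\Gamma+2K\int_0^T\sqrt{I(t)}\int_0^ta\sqrt{I(a)}\,\dd a\,\dd t\leqslant(2+KT)\Gamma. \]
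Take $T=1/K$. Then $W_2^2(P_T\nu,\mu)\leqslant2KC_{LS}\int_0^TH\,\dd t$, and (\ref{Gron}) yields
\[ W_2^2(\nu,\mu)\leqslant e^2\big(\sqrt{2KC_{LS}}+2\sqrt3\big)^2\int_0^TH\,\dd t\leqslant14e^2\theta\int_0^\infty H\,\dd t. \]
It remains to note that $14e^2<104$.

\textbf{Step 4}. The Gaussian case.

Now $\mathrm{D}^2V=M$ is a constant positive definite matrix, and
\[ Y_T-Z_T=e^{-TM}(Y_0-Z_0)+2\int_0^Te^{-(T-s)M}U_s\,\dd s. \]
Moreover $e^{-sM}U_s$ is a martingale. So for $s<s'$
\[ \Ex\big\langle e^{-(T-s)M}U_s,\,e^{-(T-s')M}U_{s'}\big\rangle=\Ex\big\langle U_s,\,e^{-2(T-s')M}U_s\big\rangle\leqslant I(T-s). \]
Therefore $W_2(\nu,\mu)\leqslant W_2(P_T\nu,\mu)+\sqrt{8\Gamma}$. Letting $T\to\infty$ gives (\ref{gauss}).
\end{proof}

\bigskip

\section{Application to optimal matching and the central limit theorem}
\label{APP}

At a fixed point $x$, the quantity $P_t\mu_n(x)-1$ is an average of independent centered variables. Proposition \ref{Prop1} thus reduces to a scalar estimate.

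\begin{lemma}\label{LemR}
Let $\xi,\xi_1,\ldots,\xi_n$ be i.i.d., centered and bounded below by $-1$. For $F\in\{\Phi,\Psi\}$, with universal constants,
\[ \Ex F\Big(\frac1n\sum_i\xi_i\Big)\asymp n\,\Ex F(\xi/n). \]
\end{lemma}

\begin{proof}
By symmetrization and Khintchine's inequality, the left-hand side is comparable to $\Ex F(\Sigma)$, where $\Sigma=\frac1n(\sum_i\xi_i^2)^{1/2}$. The function $k(z)=F(z)/z^2$ decreases on $(0,\infty)$ and satisfies $k(z+4)\asymp k(z)$. Write
\[ F(\Sigma)=\sum_i(\xi_i/n)^2\,k(\Sigma). \]
Since $\Sigma\geqslant|\xi_i|/n$, the upper bound follows. For the lower bound, note that $\Ex|\xi|\leqslant2$. The event $\sum_{j\neq i}|\xi_j|\leqslant4n$ therefore has probability at least $\frac12$. It is independent of $\xi_i$, and on it $\Sigma\leqslant|\xi_i|/n+4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop1}]
Apply Lemma \ref{LemR} to $\xi=p_t(x,X)-1$, where $X$ has law $\mu$. With $F=\Phi$, statement (2) follows from Theorem \ref{Thm3} and (\ref{Orl}). With $F=\Psi$, Theorem \ref{Thm1} gives
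\[ \Ex W_2^2(\mu_n,\mu)\asymp\int_E\int_0^\infty a(t,x)\,\dd t\,\mu(\dd x),\qquad a(t,x)=\Ex\frac{\xi^2}{n+|\xi|}. \]

Put $R=\mathrm{diam}E$ and $v=v(x,\sqrt t)$. We have $\Ex|\xi|\leqslant2$, and $|\xi|\lesssim1/v$ by (\ref{GUB}). Hence $a(t,x)\lesssim1/(1+nv)$. For $t\geqslant R^2$ we also have $\Ex\xi^2\lesssim e^{-2(t-R^2)/C_P}$. By (\ref{gap}), these times contribute $\lesssim R^2/n$, which is dominated by the right-hand side of (1). The substitution $t=r^2$ gives the upper bound.

For the lower bound, (\ref{stay}) and the Cauchy-Schwarz inequality give
\[ \Ex\xi^2\geqslant\frac1{4v(x,K_0\sqrt t)}-1\geqslant\frac cv-1. \]
On a connected doubling space one has the reverse doubling estimate $v(x,r)\lesssim(r/R)^\delta$ for $r\leqslant R$, with $\delta=\delta(C_D)>0$. So there is $c_1\in(0,1)$ such that $\Ex\xi^2\gtrsim1/v$ for $t\leqslant c_1R^2$. For these times
\[ a(t,x)\geqslant\frac{\Ex\xi^2}{n+\sup|\xi|}\gtrsim\frac1{1+nv}. \]
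The last expression is nonincreasing in $t$, so its integral over $[0,c_1R^2]$ is at least $c_1$ times its integral over $[0,R^2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop2}]
Let $M$ be the inverse covariance matrix of $\mu$. By Mehler's formula, $P_t\nu_n$ is the law of the normalized sum of the i.i.d.\ vectors
\[ e^{-tM}X_i+(\mathrm{Id}-e^{-2tM})^{1/2}G_i,\qquad1\leqslant i\leqslant n, \]
where the $G_i$ are independent with law $\mu$ and independent of the $X_i$. The covariance of this sum does not depend on $n$. Its differential entropy is nondecreasing in $n$, by the theorem of Artstein-Ball-Barthe-Naor \cite{ABBN} in its vector form (see also \cite{TV}). Hence $\Ent(P_t\nu_n)\leqslant\Ent(P_t\nu_m)$ for all $t>0$, and (\ref{gauss}) gives
\[ W_2^2(\nu_n,\mu)\leqslant8\int_0^\infty\Ent(P_t\nu_m)\,\dd t\leqslant4W_2^2(\nu_m,\mu). \qedhere \]
\end{proof}

\end{document}
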